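# Guarded Kleene Algebra with Tests is incomplete, and one rule completes it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guarded Kleene Algebra with Tests (GKAT) is the propositional theory of while programs. Its axioms are known to be complete when supplemented by an infinite family of uniqueness rules, one for each number of unknowns, and this family was conjectured to be redundant. We disprove the conjecture. The axioms remain incomplete after adding any finite part of the family and any finite set of valid equations, already for one action and three primitive tests. We then show that a single new rule, with four unknowns, makes the axioms complete.

## 1. Introduction

### Previous results

Smolka, Foster, Hsu, Kappé, Kozen and Silva [1] gave GKAT finitely many equations and one fixed-point rule in the style of Salomaa. They proved completeness using an additional *uniqueness axiom* (UA), which says that every finite guarded system of equations has at most one solution. They conjectured that UA follows from the other axioms. Schmid, Kappé, Kozen and Silva [2] proved the corresponding completeness theorem for bisimilarity, again with UA.

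Without UA, completeness is known for the skip-free fragment, by Kappé, Schmid and Silva [3]; see also [4]. That work builds on Grabmayer and Fokkink [5]. Grabmayer [6] gave a positive answer to Milner's analogous question for regular expressions modulo bisimilarity.

There are also complete calculi in other formats: the cyclic proofs of Rooduijn, Kozen and Silva [7], and the recent calculus of Van Koevering, Silva, Zhang and Kappé [8], which extends the syntax with goto and label environments. The original question is listed as open in [9] and [10].

### New results

Write UAₙ for the uniqueness rule with n unknowns. The *zigzag rule* ZZₙ is defined in Section 2.

**Theorem A.** Suppose there are at least one action and three primitive tests. For every n ≥ 1 there are two expressions that are language equivalent, and even bisimilar, but are not provably equal in GKAT + UAₙ. In particular, GKAT is incomplete and UA does not follow from its axioms.

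**Corollary A′.** For every n, GKAT + UAₙ remains incomplete after adding all substitution instances of finitely many valid equations.

**Theorem B.** GKAT + ZZ₄ is sound and complete for language equivalence.

Thus GKAT has a complete axiomatization by finitely many schemes in its own syntax. The proof also characterizes the languages definable in GKAT (Corollary 12), which addresses the expressiveness question in [9].

### The idea

Cockett and Lemay [11] treat iteration as a partial binary operation, the *Kleene wand*. It is defined only when the continuing map and the exiting map are disjoint for a chosen *interference relation*, which can be stricter than having disjoint domains. Systems of equations are a further layer built from this operation.

We apply that viewpoint to GKAT, where a loop can be formed only if tests separate its head and its exits from one another. For Theorem A we design a graph in which this condition determines which wands exist. We then label infinite runs by the kind of wand that executes them. For Theorem B we generate the solvable systems from the same separation condition.

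No theorem of [11] is needed. Loop guards were used in a related way to prove inexpressibility in [12] and [2]. The zigzag rule is a bounded form of bisimulation up to context and transitivity [13].

## 2. Preliminaries

Fix a set of actions and a finite set of primitive tests. Tests b, c are Boolean combinations of primitive tests, and *atoms* α are the minimal nonzero tests. Expressions are

e, f ::= b | p | ef | e +_b f | e^(b),

where p is an action, e +_b f is "if b then e else f", and e^(b) is "while b do e".

The language ⟦e⟧ consists of the guarded strings α₀p₁α₁…pₗαₗ that describe terminating runs of e [1]. We write ⋄ for concatenation that fuses equal boundary atoms, and αL for the set of strings in L that begin with α. Let E(e) be the disjunction of the atoms in ⟦e⟧. Call e *productive* if E(e) = 0.

Provable equality ≡ in GKAT is the least congruence that contains Boolean equivalence and satisfies the following.

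- **U1–U5:** e +_b e ≡ e; e +_b f ≡ f +_{¬b} e; (e +_b f) +_c g ≡ e +_{bc} (f +_c g); e +_b f ≡ be +_b f; eg +_b fg ≡ (e +_b f)g.
- **S1–S5:** (ef)g ≡ e(fg); 0e ≡ 0; e0 ≡ 0; 1e ≡ e; e1 ≡ e.
- **W1:** e^(b) ≡ e e^(b) +_b 1.
- **W2:** (e +_c 1)^(b) ≡ (ce)^(b).
- **W3:** if e is productive and g ≡ eg +_b f, then g ≡ e^(b) f.

The U and S axioms allow reasoning atom by atom: e ≡ f if αe ≡ αf for all α. Induction on e gives αe ≡ α for α ≤ E(e). Hence

e ≡ 1 +_{E(e)} e ≡ 1 +_{E(e)} (¬E(e))e.  (1)

A *guarded system* Φ in n unknowns has components

Φⱼ(X) = eⱼ₁X₁ +_{bⱼ₁} (… (eⱼₙXₙ +_{bⱼₙ} dⱼ) …),  j = 1, …, n,

where the eⱼₗ are productive and the dⱼ are arbitrary expressions. By U5, it is equivalent to choose, for each j and each atom, either a constant or a term eXₗ with e productive.

For n-tuples g, g′ of expressions and guarded systems Φ, Ψ, Θ, the two rules are:

> **UAₙ.** From g ≡ Φ(g) and g′ ≡ Φ(g′), infer g ≡ g′.
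>
> **ZZₙ.** From g ≡ Φ(g), Φ(g′) ≡ Ψ(g′), Ψ(g) ≡ Θ(g) and Θ(g′) ≡ g′, infer g ≡ g′.

UAₙ is the case Φ = Ψ = Θ of ZZₙ.

Both rules are sound. Suppose g and g′ agree on strings with fewer than l actions. By productivity, their images under any guarded system agree on strings with at most l actions. The premises then show that g and g′ agree on those strings too.

**Coloured graphs.** Each node m of a coloured graph has an atom col(m) as its *colour*. A set of nodes is *separated* if its members have distinct colours. This is our interference relation. A node is either a *leaf* or is *internal*, and an internal node has an action and a separated set ch(m) of children.

The language L_m consists of the guarded strings read along paths from m to leaves. For a set D of internal nodes, ∂D is the set of children of members of D that lie outside D.

For a separated set F, the expression ⨆_{m∈F} e_m is the nested conditional that runs e_m on the atom col(m) and fails on all other atoms.

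## 3. The counterexample

Fix n ≥ 1 and put N = n + 1. Choose eight distinct atoms ξ, μ, κ, ω, ρ, η, ζ₀, ζ₁. Throughout, i ranges over {0,1}.

### The graph

There are seven leaves ✓α, one for each chosen atom α ≠ ω. Let Λ be the set of leaves. All internal nodes carry the same action p.

| Node | Colour | Children |
|---|---|---|
| x₀ | ξ | x₁, z₀, ✓ζ₁, k |
| x₁ | ξ | x₀, z₁, ✓ζ₀, y |
| uᵢ | μ | u₁₋ᵢ, zᵢ, ✓ζ₁₋ᵢ |
| y | κ | x₀, o′, ✓μ |
| k | κ | k′, o |
| k′ | κ | k″ |
| k″ | ω | r |
| o | ω | all leaves |
| o′ | ω | o and all leaves |
| r | ρ | r¹, ✓η |
| zᵢ | ζᵢ | zᵢ¹, ✓ρ, ✓η |

For each c ∈ {r, z₀, z₁} and each 1 ≤ l ≤ N, add a *chain node* cˡ with the colour of c, and a *c-ring*. The ring is a directed cycle of l + 1 nodes, coloured η if c = r and ρ otherwise. Call its first two nodes a and a′. Add these edges:

- cˡ has the children a and, if l < N, cˡ⁺¹.
- a has the further children x₀, y, c.
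- a′ has the further children x₁, k.
- If c = r, then a also has the child u₀, and a′ also has the child u₁.

Let R consist of r, its chain and its rings. Define Zᵢ in the same way from zᵢ. Put

- K = {k, k′, k″}, Sᵢ = {xᵢ, uᵢ} and Qᵢ = R ∪ K ∪ Sᵢ;
- T = {x₀, x₁} ∪ Z₀ ∪ Z₁ and A = T ∪ {y};
- M = A ∪ Q₀ ∪ Q₁.

The sets R, T, A and M are strongly connected. The set M contains all internal nodes except o and o′, so every infinite path lies in M.

Every L_m is nonempty, and **distinct nodes have distinct languages**. Indeed, L_m determines the colour of m, whether m is a leaf, and the languages of its children. Internal nodes coloured ξ, μ, κ or ω are distinguished by the colours of their children and by which children are leaves. From any other internal node, repeatedly follow the child of the same colour. If this stops, its length identifies the node. Otherwise the node is on a ring. The times at which x₀ occurs as a child then give the ring's length and the position on it, and the children of a identify c.

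### The equation

Let m be internal and G separated. Write e : m ⇒ G if e behaves as follows.

- It executes p on the initial atom col(m), and fails immediately on every other initial atom.
- After executing p at a node, it fails immediately unless the next atom is the colour of a child m′.
- At that child it either executes p, in which case m′ is internal, or terminates, in which case m′ ∈ G.

Three constructions produce such expressions.

- **Step.** col(m)·p·b : m ⇒ ch(m), where b is the disjunction of the colours in ch(m).
- **Substitution.** Suppose e : m ⇒ F and G is separated. Suppose each x ∈ F either lies in G, in which case put e_x = 1, or has some e_x : x ⇒ G. Then e·⨆_{x∈F} e_x : m ⇒ G.
- **Wand.** If m ∉ G and e : m ⇒ G ∪ {m}, then col(m)·e^(col(m)) : m ⇒ G.

By induction, the resulting expression executes actions only at nodes where Step was used in its construction. Put

- Jᵢ = {x₁₋ᵢ, u₁₋ᵢ, y, o, ✓ζ₁₋ᵢ};
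- J′ᵢ = {x₁₋ᵢ, k, o′, ✓μ, ✓ζ₁₋ᵢ};
- W = {✓ρ, ✓η, ✓ζ₀, ✓ζ₁}.

Each row below constructs an expression m ⇒ G. Start with Step at m. At each node reached outside G ∪ {m}, use Step if the node is listed, and otherwise use the cited row with that head. In every row this process is finite and G ∪ {m} is separated. So Substitution followed by Wand applies.

| Row | Head m | Target G | Step at | Rows used |
|---|---|---|---|---|
| 1ᵢ | a in an r-ring H | Jᵢ ∪ {zᵢ, r} | H, K, Sᵢ | none |
| 2ᵢ | r | Jᵢ ∪ {zᵢ, ✓η} | r and its chain | 1ᵢ |
| 3ᵢ | a in a zᵢ-ring H | Jᵢ ∪ {zᵢ, ✓η} | H, K, xᵢ | 2ᵢ |
| 4ᵢ | zᵢ | Jᵢ ∪ {✓ρ, ✓η} | zᵢ and its chain | 3ᵢ |
| 5 | u₀ | W ∪ {x₀, y, o} | u₀, u₁, x₁ | 4₀, 4₁ |
| 6 | x₀ | W ∪ {y, o} | x₀, x₁, u₁, K | 2₁, 4₀, 4₁, 5 |
| 7ᵢ | a in a zᵢ-ring H | J′ᵢ ∪ {zᵢ} | H, xᵢ, y | none |
| 8ᵢ | zᵢ | J′ᵢ ∪ {✓ρ, ✓η} | zᵢ and its chain | 7ᵢ |
| 9 | x₀ | W ∪ {k, o′, ✓μ} | x₀, x₁, y | 8₀, 8₁ |
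| 10 | k″ | Λ | K, y, o, o′ | 2₁, 4₁, 5, 9 |

Step, Substitution and row 10 give expressions o ⇒ Λ, o′ ⇒ Λ and k ⇒ Λ. Substituting them into row 9 gives

**e_in : x₀ ⇒ Λ.**

Using e_in we obtain y ⇒ Λ. Substituting this and o ⇒ Λ into row 6 gives

**e_out : x₀ ⇒ Λ.**

Both expressions follow the graph exactly. They are therefore bisimilar, and both have language L_{x₀}. We will show that GKAT + UAₙ does not prove e_in ≡ e_out.

## 4. Regions and labels

### The loop that captures a run

Run expressions on a stack machine with a current atom. Stacks are written with the top on the left. The machine treats the top entry as follows.

- A test is popped if it is true, and causes failure otherwise.
- A product ef is replaced by e on top of f.
- A conditional is replaced by its selected branch.
- For a loop e^(b), the body e is pushed on top of it if b holds. Otherwise the loop is popped.
- An action is popped and executed, and a new atom is read.

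The machine accepts when the stack is empty. The language ⟦τ⟧ of a stack τ is the ⋄-product of the languages of its entries.

A *state at m* is a pair q = (τ, m) with col(m)⟦τ⟧ = L_m. We run q along a path from m by feeding it the colours of that path. Since all node languages are nonempty, the machine executes p at each internal node and accepts at each leaf. Every configuration it passes through is a state. For a finite path w, let q·w be the state on arrival at the last node of w.

Let π be an infinite path from m, and let Inf π be the set of nodes it visits infinitely often. The stack height is bounded along the run. Consider the least height that occurs infinitely often. Eventually the entries below this height are fixed, and the entry at this height can change only to a proper subexpression.

So eventually the stack always has the form σℓτ, where τ is fixed, ℓ = e^(b) is a fixed loop that is never popped, and σ is empty infinitely often. Choose a *head* h, meaning a node that is current at infinitely many of the times when σ is empty.

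The *region* of π from q is the set D of nodes at which ℓ, run on its own along some path from h, executes an action. It does not depend on the choice of h, since the run leads from each head to every other. It is unchanged if we advance q along a prefix of π.

Let D° be the set of nodes of D whose colour occurs in {h} ∪ ∂D.

**Lemma 1.**

(a) We have h ∈ Inf π ⊆ D. Every node of D is reachable from h inside D, and {h} ∪ ∂D is separated.

(b) Let w be a sufficiently long prefix of π. Every infinite path from q·w inside D° has its region contained in D. If a path from q·w stays inside D° until it reaches x ∈ ∂D, then the run passes through the state (τ, x) there.

*Proof.* Let X be the set of nodes at which ℓ can be popped along paths from h. For x ∈ X, the pair (τ, x) is a state, so L_x = col(x)⟦τ⟧. Distinct nodes have distinct languages, so X is separated. Its colours falsify b, whereas col(h) satisfies b.

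At a node of ∂D the machine executes no action before popping ℓ. Hence ∂D ⊆ X, and {h} ∪ ∂D is separated. The other claims in (a) follow from the definition of D.

It also follows that X and D° are disjoint. So ℓ is not popped along a path inside D°. The loop capturing such a path is ℓ or lies above it on the stack, and its region is contained in D. If the path instead reaches x ∈ ∂D, then ℓ is popped at x. ∎

The colouring leaves very few possible regions.

**Lemma 2.** Let D be the region of π from any state.

1. If Inf π is an r-ring H, then D = H ∪ K ∪ Sᵢ for some i.
2. If Inf π = R, then D = Qᵢ for some i.
3. If Inf π is a zᵢ-ring H, then D = H ∪ {xᵢ, y} or D = H ∪ Qᵢ.
4. If {x₀, x₁} ⊆ Inf π ⊆ A, then T ⊆ D°. Either D = A, or k ∈ D and y ∈ ∂D.
5. If Inf π = {u₀, u₁}, then {u₀, u₁} ∪ Z₀ ∪ Z₁ ⊆ D° and y ∉ D.

In cases 1–3, and in case 4 when D = A, we have D° = D.

*Proof.* By Lemma 1(a), a child of a node of D is *forced* into D if it has the colour of h or of a different node of ∂D. Leaves are never in D. So no node of D has a leaf child with the colour of h.

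In all five cases col(h) ≠ ω. Hence o, o′ ∉ D. They cannot both lie in ∂D, so D does not contain both y and k. This gives:

(i) If D contains a ring, one of y, k lies in D and the other in ∂D. If that one is k, then y and o force K ⊆ D.

Suppose col(h) is η or ρ. Then z₀, z₁ ∉ D. Nodes in S₀ have the child z₀ and nodes in S₁ have the child ✓ζ₀, so D meets at most one of S₀ and S₁. Consequently:

(ii) If col(h) ∈ {η, ρ} and D contains an r-ring, then Sᵢ ⊆ D and S₁₋ᵢ ⊆ ∂D for some i. Also y ∉ D, because its child ✓μ has the colour of u₁₋ᵢ. Thus K ⊆ D.

By reachability, D equals any subset of D that contains h and whose boundary misses D. We now take the cases in turn.

*Case 1.* Here col(h) = η, so r ∉ D. By (ii), D contains H ∪ K ∪ Sᵢ. The boundary of this set is Jᵢ ∪ {zᵢ, r}, which misses D.

*Case 2.* Since r ∈ D, we have col(h) ≠ η, so col(h) = ρ. By (ii), Qᵢ ⊆ D. The boundary of Qᵢ is Jᵢ ∪ {zᵢ, ✓η}, which misses D.

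*Case 3.* Here col(h) = ρ and zᵢ ∈ ∂D. Therefore D misses S₁₋ᵢ and contains xᵢ.

If y ∈ D, then D contains H ∪ {xᵢ, y}, whose boundary J′ᵢ ∪ {zᵢ} misses D. Otherwise K ⊆ D. The head forces r and its chain into D, and ✓η forces all r-rings. By (ii), H ∪ Qᵢ ⊆ D. This set has the same boundary as Qᵢ.

*Cases 4 and 5.* The leaves ✓ζ₀ and ✓ζ₁ lie in ∂D and force z₀, z₁ and their chains. Then ✓ρ forces their rings.

In case 4, the colours ζ₀, ζ₁, ρ and κ all occur in ∂D, the last by (i). Hence col(h) = ξ and T ⊆ D°. If y ∈ D then D = A, since ∂A consists of k, o′ and leaves. Otherwise (i) gives the second alternative.

In case 5, col(h) = μ, which excludes y from D.

The last assertion can be read off from the listed boundaries. ∎

### Labels

Call an infinite path π a *T-path* if Inf π = T, and an *R-path* if Inf π = R. A state q labels these paths:

- A T-path has label **in** if its region is A, and label **out** otherwise.
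- An R-path has label **i** if its region is Qᵢ.

Write λ_q for this labelling. Call q *clean* if all its T-paths have label in. If q is clean, so is every q·w.

A *sheet on D* assigns to each m ∈ D ∪ ∂D a labelling s_m of the T-paths and R-paths from m, subject to

s_m(mπ) = s_{m′}(π) whenever m ∈ D and π starts at a child m′ of m.

A *T-sheet* is defined in the same way for T-paths only. We use the following immediate facts about both notions.

- If λ_q = s_m, then λ_{q·w} also belongs to the sheet whenever all nodes of w, except possibly the last, lie in D.
- If sheets on D and D′ agree at a node of D ∩ D′, they agree at its children.
- Sheets that agree wherever both are defined combine to a sheet on D ∪ D′. Agreement at o, o′ and the leaves is automatic, so we omit these nodes below.
- In a sheet on M, a path has the same label as each of its tails.

**Lemma 3.** Suppose the region D of π from q falls under cases 1–3 of Lemma 2, or under case 4 with D = A. Then one sheet on D contains λ_{q·w} for all sufficiently long prefixes w of π. In this sheet, T-paths inside D have label in, and R-paths inside D have the label i for which Qᵢ ⊆ D.

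*Proof.* We have D° = D. Fix a long prefix w. Every node of D ∪ ∂D is reachable from its endpoint through D. Consider a state reached in this way, and a labelled path from that state.

If the path stays inside D, its region is contained in D by Lemma 1(b), and Lemma 2 gives the stated label. Otherwise let x be its first node outside D. Its label is then the label of its remainder from (τ, x).

So the labelling of the state depends only on its node. These labellings form the sheet. ∎

**Lemma 4.**

(a) From every state at a node of A, some T-path inside A has label in.

(b) From every state at a node of M, there are R-paths with both labels.

*Proof.* (a) Choose π inside A with Inf π = A. Its region is A. After a long prefix of π, continue with a T-path inside A and apply Lemma 3.

(b) Fix i. Go to u₀ and alternate between u₀ and u₁ for a long time. Then go through zᵢ and its chain to a zᵢ-ring H, and circle H forever. By Lemmas 1(b) and 2(5), the region of this path omits y. By Lemma 2(3), it is H ∪ Qᵢ. After a long prefix of this path, go through K to r and follow an R-path inside R. The resulting path has label i by Lemma 3. ∎

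### Rings determine labels

An R-path from q is *visible* if q·w is clean for some prefix w of it. For states at the same node, write **q ∼ q′** if they give the same labels to all T-paths and all visible R-paths.

Visibility depends only on the labels of T-paths. So ∼ is an equivalence relation, and q ∼ q′ implies q·w ∼ q′·w. If q is clean and q ∼ q′, then λ_q = λ_{q′}.

For a state q′ at a ring node, let D(q′) be the region of the path that circles that ring forever.

**Lemma 5.** Let π be a labelled path from q. The following hold for all sufficiently long prefixes w, w₀, w₁ of π.

(a) Suppose π has label out, w ends on a ring, and q′ ∼ q·w. Then y ∉ D(q′).

(b) Suppose π has label in and, for both i, the prefix wᵢ ends on a zᵢ-ring and q′ᵢ ∼ q·wᵢ. Then y ∈ D(q′₀) ∪ D(q′₁).

(c) Suppose π has label i, w ends on an r-ring, q·w is clean, and q′ ∼ q·w. Then Sᵢ ⊆ D(q′).

*Proof.* Let D be the region of π. Write H, or Hᵢ in (b), for the ring. It lies in D°. Advance both of the equivalent states around the ring until the labelling of the primed state belongs to the sheet of Lemma 3. Write q̄, or q̄ᵢ, for the advanced unprimed state. The conclusions of Lemma 1(b) still hold from it, and so do those of Lemma 3 when that lemma applies to D.

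**(a)** Suppose y ∈ D(q′). From q̄, follow H to a. Let q₁ be the state reached by continuing along a → x₀, and let q₂ be the state reached along a → y → x₀. The T-labelling of q̄ belongs to a T-sheet on D(q′). Hence q₁ and q₂ label T-paths identically.

We claim that every T-path inside A from q₁ has label out. We use induction on its finite number of visits to y. If there are none, its region is contained in D, which omits y.

Otherwise consider the first visit. Since y ∈ ∂D, Lemma 1(b) shows that the run passes through (τ, y), as does the run defining q₂. The next node is x₀, the only child of y in A, so the next state is q₂. The remaining path has fewer visits to y and has the same label from q₂ as from q₁. This proves the claim, which contradicts Lemma 4(a).

**(b)** Suppose the conclusion fails. Then D(q′ᵢ) = Hᵢ ∪ Qᵢ for both i. Let sⁱ be the sheet on this region, and let s be the sheet on A supplied by π.

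The T-parts of s and sⁱ agree at a node of Hᵢ. Their common nodes are those of Hᵢ together with its children x₀, x₁, zᵢ, y, k. So the T-parts agree at all common nodes.

In particular, the T-parts of s⁰ and s¹ agree at k. They therefore agree on K ∪ R and its children, which include all their common nodes. The three T-sheets thus combine to a T-sheet on M.

Every T-path has a tail inside T, and s labels that tail in. Hence q̄₀ and q̄₁ are clean. It follows that the full sheets s and sⁱ agree at a node of Hᵢ, and so at k. But an R-path from k inside K ∪ R has label 0 in s⁰ and label 1 in s¹. This is a contradiction.

**(c)** Suppose the conclusion fails. Then D(q′) = H ∪ K ∪ S₁₋ᵢ. Since q̄ is clean, its full labelling belongs both to the sheet on D(q′) and to the sheet on Qᵢ. Their common nodes are

H ∪ K ∪ S₀ ∪ S₁ ∪ {y, r}.

Agreement propagates to all these nodes through H ∪ K. So the sheets combine to a sheet s on Q₀ ∪ Q₁.

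From q̄, follow H to its child x₀, and then alternate between x₀ and x₁ forever. If the region of this path omitted y, then after a long prefix we could continue inside T along a T-path labelled out. This follows from Lemmas 1(b) and 2(4), and it contradicts cleanliness. So the region is A.

Lemma 3 now gives a sheet on A that agrees with s at x₀ and x₁. The other common nodes are z₀, z₁, y, k, all of which are children of x₀ or x₁. We obtain a sheet on M containing the labelling of q̄.

Every R-path has a tail inside R, and s labels that tail i. So all R-paths from q̄ have label i, contradicting Lemma 4(b). ∎

## 5. Proof of Theorem A

For stacks, write τ ∼ τ′ if ⟦τ⟧ = ⟦τ′⟧ and (τ, m) ∼ (τ′, m) whenever these pairs are states. For expressions, define

**e ≈ f** if eτ ∼ fτ for every stack τ.

**Lemma 6.** The relation ≈ is closed under the uniqueness rule with at most n unknowns.

*Proof.* Suppose g ≈ Φ(g) and g′ ≈ Φ(g′). Soundness gives ⟦gⱼ⟧ = ⟦g′ⱼ⟧ for all j. Fix a stack τ, and let V be the set of nodes m such that (gⱼτ, m) is a state for some j.

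The set V has at most n nodes of each colour. Since N > n, we can choose an r-ring, a z₀-ring and a z₁-ring that all miss V.

Let q = (gⱼτ, m) and q′ = (g′ⱼτ, m) be states. We first take π to be any T-path from m. Once the labels of these paths are known to agree, visibility is the same for q and q′, and we repeat the argument with π any visible R-path.

Unfold the system along π as follows. According to the current atom, replace gⱼτ by the stack eⱼₗ gₗ τ or by dⱼτ. In the first case, run eⱼₗ and unfold again if it terminates. Do the same for g′. Each replacement preserves ∼. By productivity, only finitely many replacements occur at each position of π.

If a constant dⱼ is reached, then q·w ∼ q′·w for some prefix w, and the two labels of π agree.

Otherwise, for every prefix w, with last node m′, there are a stack σ and an index l such that

q·w ∼ (σgₗτ, m′) and q′·w ∼ (σg′ₗτ, m′).  (2)

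Suppose m′ lies on one of the chosen rings, and circle that ring forever. The stack σ is never emptied, since that would put a node of the ring in V. Hence the two right-hand states in (2) have the same region D(·).

The path π visits the relevant chosen rings infinitely often, so Lemma 5 applies to both q and q′. For a T-path, parts (a) and (b) show that the label is in exactly when one of the two ring regions contains y. For a visible R-path, part (c) and Lemma 2(1) determine the label from the ring region. In both cases q and q′ give π the same label. ∎

**Lemma 7.** The relation ≈ is a congruence satisfying all the GKAT axioms.

*Proof.* First, τ ∼ τ′ implies στ ∼ στ′. Along an infinite path, either σ is never emptied and determines the region by itself, or the runs continue from equivalent states with stacks τ and τ′. In the second case, the remainder of a visible path is visible. It follows that ≈ is compatible with products. Compatibility with conditionals is checked atom by atom.

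Boolean equivalence does not affect runs. In each equational axiom other than S3 and W2, the two sides run the same subexpressions in the same order, apart from tests. So their regions agree. In S3 both languages are empty, and there are no states to compare.

The two loops in W2 have the same runs, except that one spins without acting where the other fails. Their languages and regions therefore agree. The same observation gives

e^(b) ≈ ((¬E(e))e)^(b).  (3)

Rule W3 follows from Lemma 6, because e^(b)f solves X ≈ eX +_b f.

Finally, suppose e ≈ f, and put c = ¬E(e), which equals ¬E(f). Both (ce)^(b) and (cf)^(b) solve the guarded equation X ≈ (cf)X +_b 1. Lemma 6 and (3) give e^(b) ≈ f^(b). ∎

**Proof of Theorem A.** By Lemmas 6 and 7, expressions that are provably equal in GKAT + UAₙ are related by ≈.

Take a T-path from x₀ that stays inside T. The targets of rows 6 and 9 miss T. So the run of e_in stays in its row 9 factor, and the run of e_out stays in its row 6 factor. The first factor never acts at k, so its label is in by Lemma 2(4). The second never acts at y, so its label is out. Thus e_in ≉ e_out. ∎

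**Proof of Corollary A′.** We use two results of [1]. GKAT together with all the rules UAₘ is complete. Also, language equivalence coincides with equivalence in all relational interpretations, and so is closed under substitution.

In each added equation, replace every action pⱼ by 1 +_{tⱼ} pⱼ, where tⱼ is a fresh primitive test. The resulting equations are valid. There are finitely many, so they are all derivable in GKAT + UAₘ for some m ≥ n.

Derivations survive the substitution of tests for primitive tests and of productive expressions for actions, since this preserves productivity. Given arbitrary expressions gⱼ, substitute E(gⱼ) for tⱼ and (¬E(gⱼ))gⱼ for pⱼ. By (1), every substitution instance of the added equations is derivable in GKAT + UAₘ. That system is incomplete by Theorem A. ∎

## 6. Proof of Theorem B

Soundness was shown in Section 2. From now on, ≡ denotes provability in GKAT + ZZ₄. This section does not use the graph of Section 3, and its letters are reused.

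A language of guarded strings is *deterministic* if, after any prefix ending in an atom, either all its strings with that prefix stop or all continue with the same action. Every ⟦e⟧ is deterministic, and ⋄ preserves determinism.

We use the coloured graph whose nodes are the nonempty deterministic languages in which all strings begin with the same atom. That atom is the colour. The leaves are the languages {α}. For deterministic Y, let ⟨Y⟩ be the separated set of nonempty languages αY. An internal node has the form m = αp_mY, with action p_m and children ⟨Y⟩.

An *assignment* s gives each node m an expression with s(m) ≡ col(m)s(m). For separated F, put s[F] = ⨆_{m∈F} s(m). We abbreviate s[⟨Y⟩] to s[Y]. Say that s *solves* a set D of internal nodes if

s(m) ≡ col(m) p_m s[ch(m)] for all m ∈ D.

Call D *good* if ∂D is separated and there are productive expressions σ_D(m) ≡ col(m)σ_D(m), for m ∈ D, such that for every assignment s,

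s solves D ⟺ s(m) ≡ σ_D(m) s[∂D] for all m ∈ D.  (4)

Let **𝒮** be the least family that contains ∅ and all singletons of internal nodes and satisfies:

> If A, B ∈ 𝒮 and ∂A ∪ ∂(A ∪ B) is separated, then A ∪ B ∈ 𝒮.

The sets A and B may overlap. The next lemma deals with overlaps, and it is our only use of the new rule.

**Lemma 8.** Let A, P, Q be good. Suppose s solves P ∪ Q and satisfies s(m) ≡ σ_A(m)s[∂A] for m ∈ A ∖ (P ∪ Q). For each C ∈ {P, Q}, suppose some assignment s_C solves A ∪ C and agrees with s outside A ∪ C. Then s solves A.

*Proof.* We apply ZZ₄ to

g = (s[∂A], s[∂P], s[∂A], s[∂Q]),

g′ = (s_P[∂A], s_P[∂P], s_Q[∂A], s_Q[∂Q]).

For the first two components, it suffices to give, for each m ∈ ∂A ∪ ∂P, guarded terms φ, ψ, θ with

s(m) ≡ φ(g), φ(g′) ≡ ψ(g′), ψ(g) ≡ θ(g), θ(g′) ≡ s_P(m).

On unused atoms take all three terms to be 0. Otherwise take:

| Position of m | φ | ψ | θ |
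|---|---|---|---|
| outside A ∪ P | s(m) | s(m) | s(m) |
| in P | σ_P(m)X₂ | σ_P(m)X₂ | σ_P(m)X₂ |
| in A ∖ (P ∪ Q) | σ_A(m)X₁ | σ_A(m)X₁ | σ_A(m)X₁ |
| in (A ∩ Q) ∖ P | σ_Q(m)X₄ | σ_A(m)X₃ | σ_A(m)X₁ |

In the last row, φ(g′) and ψ(g′) both equal s_Q(m), and ψ(g) = θ(g) because g₃ = g₁. The other identities follow from the hypotheses and (4). The last two components are symmetric.

Thus g ≡ g′. For m ∈ A ∩ P we get

s(m) ≡ σ_P(m)s_P[∂P] ≡ s_P(m) ≡ σ_A(m)s_P[∂A] ≡ σ_A(m)s[∂A].

The same argument applies on A ∩ Q. Hence s solves A by (4). ∎

**Proposition 9.** Every member of 𝒮 is good.

*Proof.* Use induction on a construction of the set. The empty set is good. For {m}, put α = col(m). Take σ(m) = αp_m if m is not its own child, and σ(m) = αp_m^(α) otherwise. In the second case, W1 and W3 give (4).

Now let D = A ∪ B be a union step. By induction, A and all sets in the construction of B are good. Put K = ∂A ∩ B, and let c be the disjunction of the colours in K. The set F = ∂A ∪ ∂D is separated and is the disjoint union of K and ∂D.

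*Uniqueness.* Suppose s solves D. Since ∂A ⊆ F, equation (4) expresses each value on A in the form e·s[F], with e independent of s. Since ∂B ⊆ A ∪ ∂D, the same holds on B, with e productive. Applying this on K gives

s[F] ≡ e·s[F] +_c s[∂D]

for a productive e independent of s. By W3, the values on ∂D determine s[F], and hence all values on D.

*Existence.* Call an assignment t *closed* if t(m) ≡ t(m)¬c for all m. We first show that for every good C ⊆ B and every closed t, there is a closed s such that

(∗) s agrees with t outside A ∪ C, solves C, and satisfies s(m) ≡ σ_A(m)s[∂A] on A ∖ C.

Put K_C = ∂A ∩ C, and let c′ ≤ c be the disjunction of its colours. Define, in this order,

- t′(m) = t(m) outside A ∪ C;
- t′(m) = col(m) on K_C;
- t′(m) = σ_A(m)t′[∂A] on A ∖ C.

This defines t′ on ∂C. Put

e = ⨆_{m∈K_C} σ_C(m)t′[∂C] and ℓ = e^(c′)·¬c.

Let s(m) = t′(m)ℓ wherever t′ is defined. On the rest of C, let s(m) = σ_C(m)s[∂C]. Then s is closed. Since (¬c)ℓ ≡ ¬c and t is closed, s agrees with t outside A ∪ C.

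The required equations on A ∖ C follow from U5. For m ∈ K_C, W1 gives

s(m) ≡ col(m)eℓ ≡ σ_C(m)s[∂C].

So s solves C by (4), and (∗) holds.

Next we prove the following for every set C in the construction of B, by induction on that construction:

(∗∗) For every closed t, some closed assignment solves A ∪ C and agrees with t outside A ∪ C.

If C is empty or is a singleton outside A, this follows from (∗) and (4). If C is a singleton inside A, use the empty case. If C = P ∪ Q, take s from (∗). Apply the induction hypothesis to P and to Q, with s in place of t, to obtain s_P and s_Q. Lemma 8 shows that s solves A as well. This proves (∗∗).

Finally take C = B, with t(m) = col(m) on ∂D and t(m) = 0 elsewhere. This t is closed because F is separated. Let s₀ be the resulting solution of D, and put σ_D(m) = s₀(m). These expressions are productive because s₀ solves D.

For any assignment s, the assignment m ↦ s₀(m)s[∂D] solves D and agrees with s on ∂D. Together with uniqueness, this proves (4). ∎

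**Lemma 10.** Let e be an expression, let Y be deterministic, and put X = ⟦e⟧ ⋄ Y. There is D ∈ 𝒮 such that:

1. ∂D ⊆ ⟨Y⟩;
2. αX ∈ D whenever αX ≠ ∅ and α ≰ E(e);
3. every assignment s solving D satisfies s[X] ≡ e·s[Y].

*Proof.* If α ≤ E(e), then αX = αY. So condition 2 implies ⟨X⟩ ⊆ D ∪ ⟨Y⟩.

We use one consequence of the definition of 𝒮 repeatedly. If A, B ∈ 𝒮, ∂A ⊆ ⟨Y⟩ and ∂B ⊆ A ∪ ⟨Y⟩, then A ∪ B belongs to 𝒮 and has its boundary in ⟨Y⟩.

Proceed by induction on the expression.

*Test.* Take D = ∅.

*Action.* If Y is empty, take D = ∅ and use S3. Otherwise take D = ⟨X⟩. Each of its nodes has children ⟨Y⟩, so we can add the nodes one at a time. Their equations give condition 3.

*Conditional.* Take the union of the sets for the two branches.

*Product ef.* Put W = ⟦f⟧ ⋄ Y. Let A be the set for (f, Y), and B the set for (e, W). Then ∂B ⊆ ⟨W⟩ ⊆ A ∪ ⟨Y⟩, so we may take D = A ∪ B. Condition 2 is inherited from B when α ≰ E(e), and from A otherwise. For condition 3, s[X] ≡ e·s[W] ≡ ef·s[Y].

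*Loop e^(b).* Let D be the set for (e, X), and put c = ¬E(e). There are three kinds of atom.

- If α ≤ ¬b, then αX = αY.
- If α ≤ b¬c, then αX = ∅.
- If α ≤ bc, then αX = α(⟦e⟧ ⋄ X), which is empty or lies in D.

This gives condition 2, and also ∂D ⊆ ⟨X⟩ ∖ D ⊆ ⟨Y⟩. If s solves D, the same three cases give

s[X] ≡ (ce)s[X] +_b s[Y].

By W3, W2 and (1), we conclude that s[X] ≡ (ce)^(b)s[Y] ≡ e^(b)s[Y]. ∎

**Proposition 11.** If ⟦e⟧ = ⟦f⟧, then e ≡ f.

*Proof.* Apply Lemma 10 to e and to f, taking Y to be the set of all atoms. The union D of the two resulting sets lies in 𝒮. By Proposition 9, some assignment s solves D and has s({α}) = α for every α. Then s[Y] ≡ 1, and

e ≡ s[⟦e⟧] = s[⟦f⟧] ≡ f. ∎

This proves Theorem B. The same results describe the expressive power of GKAT.

**Corollary 12.** A deterministic language L is the language of a GKAT expression if and only if the set of internal nodes reachable from ⟨L⟩ belongs to 𝒮.

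*Proof.* Let C be the set of all nodes reachable from ⟨L⟩. It is closed under children, so ∂(D ∩ C) ⊆ ∂D for every D. By induction, 𝒮 is closed under intersection with C.

If L = ⟦e⟧, apply Lemma 10 with Y the set of all atoms. The resulting set contains every internal node of C, and we intersect it with C.

Conversely, suppose the internal nodes of C form a member of 𝒮. Proposition 9 gives a solution s with s({α}) = α. By soundness and induction on the length of strings, ⟦s(m)⟧ = m for all m ∈ C. Hence ⟦s[L]⟧ = L. ∎

## 7. What remains open

Like W3, the rule ZZ₄ has productivity side conditions. We do not decide whether there is a finite complete system without side conditions, or whether the inequational least-fixed-point system discussed in [9] is complete. We also do not claim that three tests in Theorem A, or four unknowns in Theorem B, are optimal.
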